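\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,bm}
\usepackage{palatino}
\usepackage[hidelinks]{hyperref}

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{{\bm c}}
\newcommand{\der}{{\bm d}}
\newcommand{\Dp}{\Diamond^{+}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Logs}{\mathrm{Logs}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Til}{\mathrm{Til}}
\newcommand{\bl}{\mathrm{blank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Cantor derivative cannot be tamed:\\
On expressivity over metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the modal diamond is read as closure, all dense-in-itself metric spaces have the same logic. In 1990, Shehtman asked for a description of their logics when it is read as the Cantor derivative. We show that these logics form a non-analytic set, and that the logics of the separable spaces form a non-projective set. Our main result is that consequence from decidable sets of axioms is $\Pi^2_1$-complete over separable metric spaces, and also over subspaces of $\mathbb R^3$. In particular, one such consequence holds if and only if the continuum hypothesis fails. We also construct a connected metric space whose logic is not that of any class of separable metric spaces. The main tools are a method for naming arbitrary closed sets by modal formulas, and an axiom which forces a family of sets in a separable metric space to be locally finite.
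\end{abstract}

\section{Introduction}

A modal formula can be read as a statement about space. Its variables stand for arbitrary regions, its diamond stands for a topological operation, and it defines the class of spaces on which it is valid. How much can be said in this way depends on the operation.

If the operation is closure, very little can be said about metric spaces. McKinsey and Tarski \cite{MT} proved that every separable, dense-in-itself metric space has the logic $\sf S4$, and Rasiowa and Sikorski \cite{RS} removed the assumption of separability.

The \emph{Cantor derivative}, which sends a set to its set of limit points, sees more. Shehtman \cite{Sh} showed that its logic is $\sf KD4$ on separable, zero-dimensional, dense-in-itself metric spaces, and $\sf KD4G_1$ on $\mathbb R^n$ for $n\geq2$. The real line has a third logic \cite{LB}. In \cite[Problem 1]{Sh} he asked for a description of all the logics of dense-in-itself metric spaces, and in particular whether $\sf KD4G_1$ is the greatest. Goldblatt and Hodkinson proved that it is \cite{GH}, and showed that separability is not needed in the zero-dimensional case \cite{GH0}. When isolated points are allowed, Bezhanishvili and Lucero-Bryan obtained continuum many logics from subspaces of $\mathbb Q$, including undecidable ones and ones without the finite model property \cite{BL1,BL2}.

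Our starting point is the work of Fern\'andez-Duque \cite{FD}. Answering a question of Kudinov and Shehtman \cite{KS}, he showed that the derivative defines a property which closure and the `elsewhere' modality together do not. His formula constrains the way in which local cut points accumulate. He concluded by raising the issue of the limits of the full language, with both derivative and elsewhere.

The aim of this paper is to show that the accumulation of local cut points carries enough information to encode third-order statements of arithmetic. Using the derivative alone, we prove the following.
\begin{enumerate}
\item Consequence from decidable sets of axioms is $\Pi^2_1$-complete over separable metric spaces, and over subspaces of $\mathbb R^3$. Adding elsewhere does not raise this complexity. There are a decidable set $\Gamma$ and a formula $\delta$ such that some subspace of $\mathbb R^3$ validates $\Gamma$ and refutes $\delta$ if and only if the continuum hypothesis holds (Theorem \ref{thmMain} and Corollary \ref{corMain}).
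\item The set of logics of separable, dense-in-itself metric spaces is not projective. Without separability, the corresponding set is not analytic (Corollary \ref{corMain} and Theorem \ref{thmAnalytic}). Thus Shehtman's problem cannot be solved by any Borel condition on logics, such as closure under countably many finitary rules.
\item Separability matters: some connected metric space has a logic which is not the logic of any class of separable metric spaces (Theorem \ref{thmLS}).
\end{enumerate}

The closest precedent is Thomason's reduction of second-order logic to consequence over Kripke frames \cite{Th}. It relies on the freedom to design an accessibility relation, which we do not have here. Shelah's undecidability theorem for the monadic theory of the real line \cite{Shelah} concerns a metric space, but uses nested set quantifiers, whereas modal validity provides only one universal block.

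In Section \ref{secName} we show that constants for arbitrary closed sets can be simulated in a larger space. With such constants one can describe an infinite grid of regions. The main difficulty is that, in an unintended model, these regions may accumulate, so that only a few colourings of the grid are locally constant. Section \ref{secFin} gives an axiom which prevents this in separable spaces. Section \ref{secGrid} then obtains quantification over all sets of natural numbers, and Sections \ref{secMain} and \ref{secAll} contain the main theorems.

\section{Topological spaces}

We work in $\sf ZFC$. For a subset $A$ of a space $X$, we write $\cl A$ for its closure and $\der A=\{x: x\in\cl(A\setminus\{x\})\}$ for its Cantor derivative. The space is \emph{dense-in-itself} if $\der X=X$. A set is \emph{locally closed} if it is a difference of closed sets. A family of sets is \emph{locally finite in} $O$ if each point of $O$ has a neighbourhood meeting only finitely many of its members. Balls are open, and finite products of normed spaces carry the maximum norm.

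\begin{definition}
Let $\mathcal S$ be the class of separable metrizable spaces. Let $\mathcal E$ be the class of connected, locally connected, one-dimensional subspaces of $\mathbb R^3$.
\end{definition}

We identify homeomorphic spaces. Note that all members of $\mathcal E$ are dense-in-themselves. We use the fact that every metrizable space embeds in a normed space, and two classical results of dimension theory \cite{En}. A separable metrizable space which is a countable union of closed sets of dimension $\leq1$ has dimension $\leq1$. A separable metrizable space of dimension $\leq 1$ embeds in $\mathbb R^3$.

The following device will keep our spaces one-dimensional. For countable $I$, let $\mathbb R^{(I)}$ be the space of finitely supported vectors with the maximum norm. Let $\Lambda\subseteq\mathbb R^{(I)}$ consist of the vectors with at most one irrational coordinate. It is a countable union of compact segments. A \emph{box} is a set $\{x\in\mathbb R^{(I)}:\forall i\ x_i\in J_i\}$, where each $J_i$ is $\{0\}$ or a nondegenerate interval. A nonempty intersection of a box with a ball is a box.

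\begin{lemma}\label{lemThin}
If $K$ is a box, or a connected open subset of $\mathbb R^n$, then $K\cap\Lambda$ is connected and dense in $K$.
\end{lemma}

\begin{proof}
Rational vectors are dense in a box. Within $K\cap\Lambda$, we can move any point to a rational vector, and pass between rational vectors by changing one coordinate at a time. In a connected open set, any two points are joined by a finite chain of overlapping open boxes.
\end{proof}

\section{Topological languages}

We follow the notation of \cite{FD}. The language $\mathcal L_\Box$ has countably many variables, the Boolean connectives, and the modality $\Diamond$, with $\val{\Diamond\varphi}=\der\val\varphi$. We abbreviate
\[
\Box\varphi:=\neg\Diamond\neg\varphi,\qquad
\boxdot\varphi:=\varphi\wedge\Box\varphi,\qquad
\Dp\varphi:=\varphi\vee\Diamond\varphi .
\]
Thus $\boxdot$ is interior and $\Dp$ is closure. The full language $\mathcal L_{\Box\neq}$ also has formulas $\langle\neq\rangle\varphi$, true at $x$ when $\varphi$ is true at some point other than $x$.

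\begin{definition}
Write $X\models\varphi$ if $\val\varphi=X$ under every valuation, and put $\Log(X)=\{\varphi\in\mathcal L_\Box:X\models\varphi\}$. For a class $\mathcal K$ of spaces, put $\Logs(\mathcal K)=\{\Log(X):X\in\mathcal K\}$. The \emph{logic of the class} $\mathcal K$ is the intersection of these sets. Write $\Gamma\models_{\mathcal K}\varphi$ if every member of $\mathcal K$ which validates $\Gamma$ validates $\varphi$.
\end{definition}

After numbering formulas, $\Logs(\mathcal K)$ is a subset of $2^\omega$, so we may ask whether it is Borel, analytic or projective \cite{Ke}. A statement is $\Sigma^2_1$ if it has the form $\exists\mathcal X\subseteq2^\omega\,\vartheta$, where $\vartheta$ quantifies only over numbers and reals. The negations of such statements are $\Pi^2_1$. We begin with an upper bound.

\begin{lemma}\label{lemUpper}
For $X\subseteq\mathbb R^\omega$ and $\varphi\in\mathcal L_{\Box\neq}$, the relation $X\models\varphi$ is expressed by a single formula of second-order arithmetic with a predicate for $X$.
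\end{lemma}

\begin{proof}
Fix a valuation refuting $\varphi$, and let $\psi$ range over the subformulas of $\neg\varphi$. Choose a countable $N\subseteq X$ such that each $N\cap\val\psi$ is dense in $\val\psi$. The sets $\cl\val\psi$ and $\der\val\psi$ divide $X\setminus N$ into finitely many classes. Let $h\colon X\to X$ fix $N$ pointwise and send each class to one of its points. Then
\[
N\cap\val\psi\subseteq h^{-1}\val\psi\subseteq\cl\val\psi ,
\]
so $\val\psi$ and $h^{-1}\val\psi$ have the same closure. In a $T_1$ space, the values of $\Diamond$ and $\langle\neq\rangle$ on a set depend only on its closure. Moreover, $\val{\Diamond\psi}$ and $\val{\langle\neq\rangle\psi}$ are invariant under $h^{-1}$, the latter being $\varnothing$, $X$, or the complement of a point of $N$. By induction, the valuation $\val p'=h^{-1}\val p$ satisfies $\val\psi'=h^{-1}\val\psi$, and so refutes $\varphi$.

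Each $\val\psi'$ is a Boolean combination of closed subsets and countable subsets of $X$. Hence one real codes all of them, and the semantic clauses can be checked by quantifying over reals.
\end{proof}

We will also use $\mathcal L_\Box$ extended with countably many \emph{constants}. A \emph{labelled space} is a space together with a subset for each constant, and we use the same letter for a constant and its interpretation. Validity on a labelled space quantifies over the values of variables only, and it passes to open subspaces. An inclusion between sets built from constants by Boolean operations, $\cl$ and $\der$ is expressed by the validity of a variable-free formula. We will state such axioms in words. For example, `$A$ is open in $B$' stands for $A\to B\wedge\neg\Dp(B\wedge\neg A)$.

\section{Naming closed sets}\label{secName}

In this section we eliminate constants. Given a space $Y$, we attach four sheets to it, and let some of them touch at points which accumulate on prescribed subsets of $Y$. A formula will force any suitable valuation to colour the sheets differently, after which those subsets become definable.

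\begin{theorem}\label{thmName}
There is a computable translation $\varphi\mapsto\varphi^*$ from formulas with constants to $\mathcal L_\Box$ with the following properties.
\begin{enumerate}
\item If a space $X$ validates $\Gamma^*$ but not $\varphi^*$, then some subspace of $X$ has a labelling which validates $\Gamma$ but not $\varphi$.
\item Let $Y$ be a nonempty metrizable labelled space whose constants are locally closed. There is a connected, locally connected, dense-in-itself metrizable space $X$ such that, for all $\varphi$, $X\models\varphi^*$ iff $Y\models\varphi$. If $Y$ is separable and $\dim Y\leq1$, we may take $X\in\mathcal E$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The translation.} Reserve four variables $u_0,\dots,u_3$, called \emph{colours}. Let $\bl:=\neg\bigvee_ju_j$, and let $t_k$ say that at least $k$ of $\Diamond u_0,\dots,\Diamond u_3$ hold. Put
\begin{align*}
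\nu&:=\bigwedge_j(u_j\to\Box u_j)\wedge\bigwedge_{i<j}\neg(u_i\wedge u_j)\wedge\big(\bl\to\Dp(t_2\wedge\Box\neg\bl)\big),\\
\mu&:=\boxdot\nu\wedge t_4,\\
\kappa_i&:=\Diamond(t_3\wedge\neg t_4\wedge\Diamond^it_2\wedge\neg\Diamond^{i+1}t_2).
\end{align*}
Define $\varphi^\mu$ by fixing variables, commuting with Boolean connectives, sending the $i$th constant to $\kappa_{2i+1}\wedge\neg\kappa_{2i+2}$, and setting $(\Diamond\psi)^\mu=\Diamond(\mu\wedge\psi^\mu)$. Let $\varphi^*:=\mu\to\varphi^\mu$.

Each valuation of the colours on a space $X$ makes $\val\mu$ a labelled subspace. By induction on formulas, $X\models\varphi^*$ iff all these labelled subspaces validate $\varphi$. This proves (1). For (2), it suffices to construct $X\supseteq Y$ so that each of them is an open labelled subspace of $Y$, and one of them is $Y$.

\emph{The space.} Choose closed sets $C_i\subseteq Y$ such that $C_0=Y$ and the $i$th constant is $C_{2i+1}\setminus C_{2i+2}$. Embed $Y$ in a nonzero normed space $E$, identified with $E\times\{0\}$, and let $H=E\times(0,\infty)$. In general, put $H'=H$. If $Y$ is separable and $\dim Y\le1$, take instead $E=\mathbb R^3$ and $H'=H\cap\Lambda$.

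Let $\varepsilon_{i,n}$, for $i,n\in\omega$, be distinct numbers of the form $2^{-m}$. Choose a maximal $\varepsilon_{i,n}$-separated set $N_{i,n}\subseteq C_i$, and put
\[
A_i=\bigcup_n N_{i,n}\times\{\varepsilon_{i,n}\},\qquad A=\bigcup_iA_i .
\]
Then $Y\cap\der A_i=C_i$. Surround each $a\in A$ of height $\varepsilon$ by the ball of radius $\varepsilon/8$. These balls are disjoint and locally finite in $H$. For $a\in A_i$, choose inside its ball a countable compact set whose $i$th derivative is $\{a\}$, and let $D$ be the union of all these compact sets. Both $A$ and $D$ are closed in $H$. The isolated points of $D$ are dense in $Y\cup D$, and
\begin{equation}\label{eqRank}
A_i=(A\cap\der^iD)\setminus\der^{i+1}D .
\end{equation}

Define continuous functions on $E\cup H$ by
\begin{align*}
g_0&=0,& g_1&=\operatorname{dist}(\cdot,E\cup D),\\
g_2&=g_1+\operatorname{dist}(\cdot,E\cup A),& g_3&=g_2+\operatorname{dist}(\cdot,E).
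\end{align*}
The \emph{sheet} $S_j$ is the graph of $g_j$ over $Y\cup D\cup H'$, and $X=S_0\cup\dots\cup S_3$. Each sheet is closed in $X$. Identify $\Delta:=Y\cup D$ with its copy in $S_0$. The points lying on at least two, three and four sheets then form the closed sets $\Delta$, $Y\cup A$ and $Y$, respectively.

For a ball $B\subseteq E\times\mathbb R$, let $S_j(B)$ be the part of $S_j$ over $B$, and let $S_j^\circ(B)$ be the part over $(B\cap H')\setminus D$. Since $D$ meets each plane in a countable set, the open set $(B\cap H)\setminus D$ is connected, and remains so when a point is deleted. Using Lemma \ref{lemThin} when $H'\neq H$, we see that $S_j^\circ(B)$ is connected and dense in $S_j(B)$, even after a point is deleted.

If $x\in X$ lies over $p$, then the sets $\bigcup\{S_j(B):x\in S_j\}$, with $B$ centred at $p$, form a neighbourhood base at $x$. It follows that $X$ is locally connected and dense-in-itself. Taking large balls centred in $Y$ shows that it is connected. If $H'=H\cap\Lambda$, then $X$ is the union of $Y$ and countably many arcs and points, so $X\in\mathcal E$.

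\emph{The valuations.} Setting $\val{u_j}=S_j\setminus\Delta$ makes $\nu$ true everywhere, because the isolated points of $D$ satisfy $t_2\wedge\Box\neg\bl$. For this valuation, $\val\mu=Y$.

Now take any valuation, and let $G=\val{\boxdot\nu}$. On this open set, the colours are open and disjoint. A point outside $\Delta$ has arbitrarily small connected punctured neighbourhoods, so if it lies in $G$ it cannot satisfy $t_2\wedge\Box\neg\bl$. (This is the argument behind the Kuratowski formula used in \cite{FD}.) Since $\Delta$ is closed, $\nu$ yields $G\cap\val\bl\subseteq\Delta$.

Let $x\in\val\mu$ lie over $p$. Choose a ball $B$ centred at $p$ with $S_j(B)\subseteq G$ whenever $x\in S_j$. For each such $j$, the connected set $S_j^\circ(B)$ misses $\Delta$, and therefore has a single colour. By density, no other colour occurs in $S_j(B)$. As $x$ satisfies $t_4$, it lies on all four sheets, and their colours are distinct. So $x\in Y$, and on the open set $X\cap(B\times\mathbb R)$ the formula $t_k$ holds exactly at the points lying on at least $k$ sheets. On this open set, $\mu$ therefore defines $Y$. By \eqref{eqRank}, the formula under the outer diamond of $\kappa_i$ defines $A_i$ there, so $x$ satisfies $\kappa_i$ iff $x\in C_i$. Thus $\val\mu$ is open in $Y$ and carries the correct labels.
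\end{proof}

\section{An axiom for local finiteness}\label{secFin}

Let $\gamma$ range over a countable set and $k$ over $\omega$. We wish to force sets $U_\gamma$ to be locally finite in an open set $O$. To each $U_\gamma$ we attach a decreasing sequence of \emph{walls} $W_{\gamma,k}$, each of which is the edge of a \emph{page} $P_{\gamma,k}$. Two further constants $W,P$ allow a single formula to speak about all walls and pages. The variable-free axioms are:
\begin{enumerate}[label=(W\arabic*)]
\item $O$ is open, $W\cup P\subseteq O$, and $W$ is closed in $O$.
\item The sets $W_{\gamma,0}$ are pairwise disjoint open subsets of $W$, and each $P_{\gamma,k}$ is a clopen subset of $P$.
\item $W_{\gamma,k}=W\cap\cl P_{\gamma,k}$.
\item $U_\gamma\subseteq W_{\gamma,k+1}\subseteq W_{\gamma,k}\cap\cl(W_{\gamma,k}\setminus W_{\gamma,k+1})$.
\end{enumerate}
For a variable $p$, put
\[
\partial p:=P\wedge\Dp(P\wedge p)\wedge\Dp(P\wedge\neg p),\qquad \hat p:=W\wedge\Dp(P\wedge p).
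\]
With two variables $r$ and $b$, for `red' and `blue', define
\begin{align*}
\zeta&:=W\wedge\Dp(\partial r\vee\partial b),&
\alpha&:=\neg\zeta\wedge\hat b\wedge\Dp(\hat r\wedge\neg\hat b),\\
\chi&:=\Dp\alpha\wedge\Dp\beta,&
\beta&:=\neg\zeta\wedge\hat r\wedge\Dp(\hat b\wedge\neg\hat r),
\end{align*}
and finally
\[
\Fin:=\big(O\wedge\boxdot(\zeta\to\chi)\big)\to\neg\chi .
\]
Informally, $\zeta$ marks the points near which the colouring of the pages changes. Away from these, $\alpha$ says that red appears on an earlier page than blue, and $\beta$ says the reverse. In our intended models $\Fin$ will hold by a least-counterexample argument on the walls. If the sets $U_\gamma$ accumulate, the limit has no first wall, and the axiom fails.

\begin{lemma}\label{lemFin}
If a separable metrizable labelled space validates (W1)--(W4) and $\Fin$, then $(U_\gamma)_\gamma$ is locally finite in $O$.
\end{lemma}

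\begin{proof}
Work in the open subspace $O$, with a compatible metric and a countable base $(B_i)_i$. Suppose that there are $x\in O$ and distinct $\gamma_n$ with $\operatorname{dist}(x,U_{\gamma_n})\to0$. Write $W_{n,k}$ and $P_{n,k}$ for $W_{\gamma_n,k}$ and $P_{\gamma_n,k}$.

Let $h_i(n)\leq\omega$ be the number of $k$ such that $B_i$ meets $W_{n,k}$. Thus $B_i$ meets $W_{n,k}$ iff $k<h_i(n)$. Diagonalizing as in the classical selection theorem for sequences of sets \cite{Ku}, we may assume that each sequence $h_i$ converges in $\omega+1$. Choose $k_n\to\infty$ so slowly that, whenever $h_i$ converges to $\omega$, we have $k_n+1<h_i(n)$ for almost all $n$. Then:
\begin{itemize}
\item[$(*)$] If $B_i$ meets $W_{n,k_n}$ for infinitely many $n$, it meets $W_{n,k_n+1}$ for almost all $n$.
\end{itemize}
Let $L$ be the closed set of points all of whose neighbourhoods meet infinitely many of the sets $W_{n,k_n}$. We have $x\in L$ by (W4), and $L$ misses every $W_{n,0}$ by (W2).

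Consider the \emph{collars}
\[
N_{n,k}=\{y\in P_{n,k}:\operatorname{dist}(y,W_{n,k})<2^{-n}\},\qquad k\in\{k_n,k_n+1\}.
\]
For even $n$, colour $N_{n,k_n}$ red and $N_{n,k_n+1}$ blue. For odd $n$, do the reverse. Let $\val r$ and $\val b$ be the unions of the red and of the blue collars.

By (W3), $W\cap\cl N_{n,k}=W_{n,k}$. By (W2), the boundary of $N_{n,k}$ in $P$ consists of points of $P_{n,k}$ at distance exactly $2^{-n}$ from $W_{n,k}$. By (W3) again, the closure of this boundary misses $W$. Since their widths tend to zero, the collars are locally finite outside $L$. It follows that $\val\zeta\subseteq L$. It also follows that, outside $L$, the set $\val{\hat r}$ is the union of the walls with red collars, and likewise for $\hat b$.

For even $n$, we thus have $W_{n,k_n}\setminus W_{n,k_n+1}\subseteq\val{\hat r\wedge\neg\hat b}$, and (W4) gives $W_{n,k_n+1}\subseteq\val\alpha$. For odd $n$, we similarly get $W_{n,k_n+1}\subseteq\val\beta$. By $(*)$, $L\subseteq\val\chi$. So $\zeta\to\chi$ holds throughout $O$, while $\chi$ holds at $x$. This contradicts $\Fin$.
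\end{proof}

\section{Quantifying over sets of numbers}\label{secGrid}

From now on $\gamma$ ranges over $\omega\times\omega$, whose elements we call \emph{cells}. The \emph{sort} $s(\gamma)\in(\mathbb Z/3)^2$ is the residue of $\gamma$ modulo $3$. Two cells are \emph{adjacent} if their difference lies in $\{-1,0,1\}^2$, in which case their sorts determine this difference.

Our constants are $O,M,V,R$, the constants $U^s,W^s,P^s$ for each sort $s$, and all $U_\gamma,W_{\gamma,k},P_{\gamma,k}$. Let $\Gamma_0$ contain, for each sort $s$, the axioms (W1)--(W4) and $\Fin$ for the cells of sort $s$, with $W^s,P^s$ in place of $W,P$. Let it also contain:
\begin{enumerate}[label=(G\arabic*)]
\item $U^s\subseteq O$, and $U_\gamma$ is an open subset of $U^{s(\gamma)}$ which is closed in $O$.
\item $U_\gamma\cap U_{\gamma'}=\varnothing$ unless $\gamma,\gamma'$ are adjacent. The set $U_\gamma\cap U^s$ is covered by the sets $U_{\gamma'}$ with $\gamma'$ of sort $s$ and adjacent to $\gamma$.
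\item $M\cap U_\gamma=\varnothing$ unless $\gamma$ has the form $(i,0)$.
\item $V\cap\cl U_\gamma=\varnothing$, and $R\subseteq\der U_{(0,0)}$.
\end{enumerate}
In a model of $\Gamma_0$, put $M_i=M\cap U_{(i,0)}$, and for $Q\subseteq\omega$ put
\[
\Lim Q=V\cap\der\bigcup_{i\in Q}M_i .
\]
By (G4), a point of $V$ lies in $\Lim Q$ iff each of its neighbourhoods meets $M_i$ for infinitely many $i\in Q$.

We now describe the intended models. They depend on a normed space $E$, a subset $V_0\subseteq E$, and closed sets $T_i\subseteq E$ for $i\in\omega$.

\begin{definition}\label{defStandard}
Let $F$ be the space of finitely supported vectors with basis $e_{\gamma,k},e'_{\gamma,k}$ and the maximum norm. In $\mathbb R^2\times E\times\mathbb R\times F$, put
\begin{align*}
U_\gamma&=(\gamma+[0,1]^2)\times E\times[0,\infty)\times\{0\},\\
W_{\gamma,k}&=U_\gamma+\{\text{nonnegative linear combinations of the }e_{\gamma,l}\text{ with }l\geq k\},\\
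P_{\gamma,k}&=W_{\gamma,k}+(0,\infty)\,e'_{\gamma,k},\\
M&=\textstyle\bigcup_i\{(i+\frac12,\frac12)\}\times T_i\times[0,\infty)\times\{0\}.
\end{align*}
Let $U^s,W^s,P^s$ be the unions of the corresponding sets of sort $s$, and let $O=\bigcup_s(W^s\cup P^s)$. Compactify the factor $\mathbb R^2$ by a point $\infty$, and put
\[
V=\{\infty\}\times V_0\times[0,\infty)\times\{0\}.
\]
Write $\rho$ for the coordinate in the third factor. Add to $O\cup V$ a point $z$ with basic neighbourhoods $\{z\}\cup\{\rho>N\}$, and put $R=\{z\}$. We call the result a \emph{standard space}.

If $E=\mathbb R$ and all $T_i\subseteq\mathbb Q$, we may also delete the points of $O\setminus\Lambda$; this leaves $M$ intact. The result is a \emph{thin} standard space.
\end{definition}

Standard spaces are metrizable. Indeed, take a compatible metric $d$ on $O\cup V$ for which $w=1/(1+\rho)$ is $1$-Lipschitz. Then use $\min\{d(x,y),w(x)+w(y)\}$, with $z$ at distance $w(x)$ from $x$. All the constants are locally closed. A thin standard space is separable, and has dimension $\leq1$ if $V_0$ is zero-dimensional.

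\begin{lemma}\label{lemStandard}
Every standard space, thin or not, validates $\Gamma_0$.
\end{lemma}

\begin{proof}
The sets $U_\gamma$, $W_{\gamma,k}$, $W_{\gamma,k}\setminus W_{\gamma,k+1}$ and $P_{\gamma,k}$ are convex, or in the thin case are traces of boxes on $\Lambda$. So they meet balls in connected sets, and thinning does not change the closure relations between them (Lemma \ref{lemThin}). The variable-free axioms follow directly from the definition, since distinct squares of the same sort are at distance at least $2$.

Suppose that $\Fin$, for the sort $s$, fails at $y\in O$. Then $y$ satisfies $\chi$, so it lies in $W_{\gamma,0}$ for some $\gamma$ of sort $s$. Let $B$ be a ball of $O$ around $y$, of radius less than $1$, on which $\zeta\to\chi$ holds. It meets no walls or pages of other cells of sort $s$. Write $W_k=W_{\gamma,k}$, $P_k=P_{\gamma,k}$ and $W_\omega=\bigcap_kW_k$. The \emph{level} of a point of $W_0$ is the greatest $k\leq\omega$ such that it lies in $W_k$.

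Let $u\in B\cap W_0$ falsify $\zeta$. A small enough ball $B_u\subseteq B$ around $u$ misses $\val{\partial r\vee\partial b}$, and meets exactly those pages $P_k$ for which $k$ is at most the level of $u$. On each of the connected sets $P_k\cap B_u$, the truth values of $r$ and $b$ are constant. Call this pair of values the \emph{colour of $P_k$ at $u$}. It is a locally constant function of $u\in(B\cap W_k)\setminus\val\zeta$. Within $B_u$, the set $\val{\hat r}$ equals $W_j$, where $P_j$ is the first page which is red at $u$; it is empty if there is no such page. The same holds for blue.

Let $m\leq\omega$ be the least level of a point of $B\cap\val\chi$. For $k<m$, the set $B\cap(W_k\setminus W_{k+1})$ misses $\val\chi$, and hence misses $\val\zeta$. It is connected and dense in $B\cap W_k$. Therefore each page $P_k$ with $k<m$ has the same colour at all points of $(B\cap W_k)\setminus\val\zeta$.

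Some point of $B$ of level $m$ satisfies $\Dp\alpha$. Since walls are closed in $O$, some $u\in B$ of level at most $m$ satisfies $\alpha$. Thus there are a first red page $P_j$ and a first blue page $P_{j'}$ at $u$, and $j<j'\leq m$. So among the pages of index less than $m$, the first one which is red or blue exists, and is red but not blue. The same argument for $\beta$ shows that it is blue but not red, a contradiction.
\end{proof}

A \emph{tiling system} is a finite set $\mathcal T$ of tiles with horizontal and vertical matching relations and subsets $\mathcal T_0,\dots,\mathcal T_n$. A \emph{tiling} is a map $t\colon\omega\times\omega\to\mathcal T$ which respects these relations and has $t(0,0)\in\mathcal T_0$. Its \emph{input} is $(Q_1,\dots,Q_n)$, where $Q_l=\{i:t(i,0)\in\mathcal T_l\}$.

Recall that a \emph{$\Pi^0_1$ class} $\mathcal B\subseteq\wp(\omega)^n$ is the set of infinite inputs on which some Turing machine does not halt. Wang's simulation of machines by origin-constrained tilings (see \cite{BGG}), with the bottom row as the initial tape, computes from an index for $\mathcal B$ a tiling system whose set of inputs is exactly $\mathcal B$. By adding counters modulo $3$, we may assume that each tile $\tau$ has a sort $s(\tau)$, that the tiles in $\mathcal T_0$ have sort $(0,0)$, and that $s(t(\gamma))=s(\gamma)$ in every tiling.

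Take a variable $p_\tau$ for each tile, and let $\Til$ be the conjunction of all the following formulas:
\begin{enumerate}[label=(T\arabic*)]
\item $p_\tau\to U^{s(\tau)}$ and $\neg\big(U^{s(\tau)}\wedge\Dp p_\tau\wedge\Dp(U^{s(\tau)}\wedge\neg p_\tau)\big)$;
\item $\neg(p_\tau\wedge p_{\tau'})$, if $\tau,\tau'$ are distinct tiles of the same sort, or if $s(\tau')-s(\tau)$ is $(1,0)$ or $(0,1)$ and $\tau,\tau'$ do not match in that direction;
\item $(p_\tau\wedge U^s)\to\bigvee\{p_{\tau'}:s(\tau')=s\}$.
\end{enumerate}
Put $p^l:=\bigvee_{\tau\in\mathcal T_l}p_\tau$ and $\lambda_l:=V\wedge\Diamond(M\wedge p^l)$. For $\theta(q_1,\dots,q_n)\in\mathcal L_\Box$, define
\[
\Ax(\mathcal B,\theta):=\big(R\wedge\boxdot\Til\wedge\Diamond(U_{(0,0)}\wedge p^0)\big)\to\theta(\lambda_1,\dots,\lambda_n).
\]

\begin{lemma}\label{lemAx}
Consider the following condition on a model $Y$ of $\Gamma_0$:
\begin{itemize}
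\item[$(\dagger)$] For all $(Q_1,\dots,Q_n)\in\mathcal B$, the formula $\theta$ holds throughout $R$ when each $q_l$ is interpreted as $\Lim Q_l$.
\end{itemize}
If $Y$ is separable and metrizable and validates $\Ax(\mathcal B,\theta)$, then $(\dagger)$ holds. If $Y$ is standard and $(\dagger)$ holds, then $Y$ validates $\Ax(\mathcal B,\theta)$.
\end{lemma}

\begin{proof}
For the first claim, take a tiling $t$ with input $(Q_1,\dots,Q_n)$, and put $\val{p_\tau}=\bigcup\{U_\gamma:t(\gamma)=\tau\}$. This set is open in $U^{s(\tau)}$ by (G1), and closed in $O$ by (G1) and Lemma \ref{lemFin}. So (T1) holds everywhere. By (G2), so do (T2) and (T3). By (G4), the antecedent of $\Ax(\mathcal B,\theta)$ holds throughout $R$. Finally, (G3) gives $\val{\lambda_l}=\Lim Q_l$.

For the second claim, suppose that the antecedent holds at $z$. Then $\Til$ holds on some set $G=\{\rho>N\}$. Each $U_\gamma\cap G$ is connected, so by (T1) every $p_\tau$ with $s(\tau)=s(\gamma)$ has a constant truth value on it. By (T2), at most one of these variables is true there. For $\gamma=(0,0)$, one with $\tau\in\mathcal T_0$ is true. The sets $U_\gamma\cap G$ of adjacent cells intersect, so (T3) and induction show that every cell receives a tile. By (T2), this is a tiling. Its input $(Q_1,\dots,Q_n)$ belongs to $\mathcal B$.

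The set $M_i$ meets no $U_\gamma$ other than $U_{(i,0)}$. Hence $\val{\lambda_l}$ and $\Lim Q_l$ agree on the open set $G\cup\{z\}$. By $(\dagger)$, the consequent holds at $z$.
\end{proof}

\section{A $\Pi^2_1$-complete consequence relation}\label{secMain}

Lemma \ref{lemAx} provides universal quantification over reals. An existential quantifier over sets of reals will come from the choice of $V_0$. To combine the two, we use a variant of the Skolem normal form.

\begin{lemma}\label{lemNF}
Let $\sigma$ be a $\Sigma^2_1$ formula and $a\in2^\omega$. There are $\Pi^0_1$ classes $\mathcal C_e\subseteq(2^\omega)^4$, for $e\in\omega$, with indices uniformly computable from $\sigma$ and $a$, such that $\sigma(a)$ holds iff some $f\colon2^\omega\to2^\omega$ satisfies
\begin{equation}\label{eqAvoid}
(x,f(x),x',f(x'))\notin\mathcal C_e\qquad\text{for all }x,x'\in2^\omega\text{ and all }e .
\end{equation}
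\end{lemma}

\begin{proof}
Write $\sigma(a)$ as $\exists\mathcal X\,\vartheta$. View $\vartheta$ as a first-order sentence over $2^\omega$, with arithmetical relations, the characteristic function of $\mathcal X$, and the constant $a$. Skolemize it, and merge the finitely many functions into one unary function $g$ by coding tagged tuples, reserving the argument $0^\omega$ for $a$. After naming subterms by universally quantified variables, $\sigma(a)$ becomes
\[
\exists g\,\big(g(0^\omega)=a\ \wedge\ \forall x_1\dots x_k\ \Phi(x_1,\dots,x_k,g(x_1),\dots,g(x_k))\big),
\]
with $\Phi$ arithmetical. Write $\Phi$ as $\exists w\in2^\omega\,\Psi$, with $\Psi$ in $\Pi^0_2$.

Read an argument $x$ of $f$ as a tuple $(x_1,\dots,x_k)$, and a value $y$ as a tuple $(y_1,\dots,y_k,w)$. A suitable $g$ exists iff there is an $f$ such that, whenever $y=f(x)$ and $y'=f(x')$,
\[
\Psi(x,y),\qquad x_i=x'_j\Rightarrow y_i=y'_j\quad(i,j\leq k),\qquad x_1=0^\omega\Rightarrow y_1=a .
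\]
The failure of each of the first two conditions is $\Sigma^0_2$, and thus a computable union of $\Pi^0_1$ classes. The failure of the third is the union, over $n$, of the classes given by $x_1=0^\omega$ and $y_1(n)\neq a(n)$.
\end{proof}

Let $\delta:=(\neg R)^*$. We can now prove the main theorem.

\begin{theorem}\label{thmMain}
For every $\Sigma^2_1$ formula $\sigma$ and every $a\in2^\omega$ there is a set $\Gamma_{\sigma,a}\subseteq\mathcal L_\Box$, uniformly decidable from $\sigma$ and $a$, such that the following are equivalent:
\begin{enumerate}
\item $\sigma(a)$ is true.
\item Some space in $\mathcal E$ validates $\Gamma_{\sigma,a}$ but not $\delta$.
\item Some separable metrizable space validates $\Gamma_{\sigma,a}$ but not $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Computably enumerate, without repetition, the pairs $(s_i,t_i)$ of finite binary strings of equal length. Let $\ell(t,y)$ be the length of the longest common initial segment of $t$ and $y$. For $x,y\in2^\omega$ and $A\subseteq\omega$, put $\bar A=\omega\setminus A$ and
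\[
Q(x)=\{i:s_i\subset x\},\qquad Q(x,y,A)=\{i\in Q(x):\ell(t_i,y)\in A\}.
\]
Take the classes $\mathcal C_e$ from Lemma \ref{lemNF}. Let $\mathcal B=\{Q(x):x\in2^\omega\}$, and let $\mathcal B_e$ consist of all tuples
\[
\big(Q(x,y,A),\,Q(x,y,\bar A),\,Q(x',y',A'),\,Q(x',y',\bar A')\big)
\]
with $(x,y,x',y')\in\mathcal C_e$ and $A,A'\subseteq\omega$. These are images of $\Pi^0_1$ classes under total computable maps between Cantor spaces, so by compactness they are uniformly $\Pi^0_1$. Let
\[
\Gamma=\Gamma_0\cup\{\Ax(\mathcal B,\Diamond q_1)\}\cup\big\{\Ax\big(\mathcal B_e,\neg(\Diamond q_1\wedge\dots\wedge\Diamond q_4)\big):e\in\omega\big\}.
\]
The set $\Gamma^*$ is uniformly enumerable from $\sigma$ and $a$. Padding its $n$th member with $n$ trivial conjuncts gives an equivalent, uniformly decidable set $\Gamma_{\sigma,a}$.

In a model of $\Gamma_0$ with a chosen point $z\in R$, call $Q\subseteq\omega$ \emph{large} if $z\in\der\Lim Q$. Say that $y$ is a \emph{value at $x$} if, for some $A$, both $Q(x,y,A)$ and $Q(x,y,\bar A)$ are large. For the axioms added to $\Gamma_0$, condition $(\dagger)$ at $z$ reads as follows.
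\begin{enumerate}[label=(\alph*)]
\item Every $Q(x)$ is large.
\item If $y$ is a value at $x$ and $y'$ is a value at $x'$, then $(x,y,x',y')$ lies in no $\mathcal C_e$.
\end{enumerate}

$(1)\Rightarrow(2)$. Let $f$ satisfy \eqref{eqAvoid}. Identify $2^\omega\times2^\omega$ with the ternary Cantor set by interleaving digits, so that the points $\xi_i=(s_i0^\omega,t_i0^\omega)$ are rational. Let $Y$ be the thin standard space in which $T_i=\{\xi_i\}$ and $V_0$ is the graph of $f$.

Here $Q$ is large iff some point of $V_0$ is the limit of a subsequence of $(\xi_i)_{i\in Q}$. For $Q\subseteq Q(x)$, this point can only be $(x,f(x))$. The initial segments of $(x,f(x))$ show that (a) holds. If $y\neq f(x)$, then along any subsequence converging to $(x,f(x))$ we eventually have $\ell(t_i,y)=\ell(f(x),y)$. This number belongs to only one of $A$ and $\bar A$, so $y$ is not a value at $x$. Thus (b) follows from \eqref{eqAvoid}.

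By Lemmas \ref{lemStandard} and \ref{lemAx}, $Y$ validates $\Gamma$, and it does not validate $\neg R$. Since $Y$ is separable and $\dim Y\leq1$, Theorem \ref{thmName} yields the required space in $\mathcal E$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. By Theorem \ref{thmName}, there is a separable metric model of $\Gamma$ with a point $z\in R$. By Lemma \ref{lemAx}, it satisfies (a) and (b). It suffices to find a value at each $x$, since any function choosing such values satisfies \eqref{eqAvoid}.

Fix $x$. By (a), there are points $v_k\in\Lim Q(x)$, different from $z$, which converge to $z$. For each $k$, choose an infinite $I_k\subseteq Q(x)$ along which $\operatorname{dist}(v_k,M_i)\to0$. Then $v_k\in\Lim Q$ whenever $Q\cap I_k$ is infinite. Hence $Q$ is large provided that $Q\cap I_k$ is infinite for infinitely many $k$. By compactness, we may shrink $I_k$ so that $t_i0^\omega$ converges along $I_k$ to some $y_k$. Passing to a subsequence, we may also assume that $y_k$ converges to some $y$, and that one of the following cases holds.

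\emph{Case 1: $y_k=y$ for all $k$.} Each set $\{\ell(t_i,y):i\in I_k\}$ is infinite. Choose $A$ so that both $A$ and $\bar A$ meet each of these countably many sets infinitely often.

\emph{Case 2: $y_k\neq y$ for all $k$.} For almost all $i\in I_k$ we have $\ell(t_i,y)=\ell(y_k,y)$, and these numbers tend to infinity with $k$. Choose $A$ so that both $A$ and $\bar A$ contain infinitely many of them.

In either case $Q(x,y,A)$ and $Q(x,y,\bar A)$ are large, so $y$ is a value at $x$.
\end{proof}

\begin{corollary}\label{corMain}
Let $\mathcal E\subseteq\mathcal K\subseteq\mathcal S$.
\begin{enumerate}
\item The relation $\Gamma\models_{\mathcal K}\varphi$, for decidable $\Gamma\subseteq\mathcal L_\Box$ given by an index, is $\Pi^2_1$-hard. If $\mathcal K$ is $\mathcal S$ or the class of subspaces of $\mathbb R^3$, it is $\Pi^2_1$-complete, both for $\mathcal L_\Box$ and for $\mathcal L_{\Box\neq}$.
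\item There is a decidable $\Gamma\subseteq\mathcal L_\Box$, not depending on $\mathcal K$, such that $\sf ZFC$ proves that $\Gamma\models_{\mathcal K}\delta$ iff the continuum hypothesis fails.
\item $\Logs(\mathcal K)$ is not $\Pi^2_1$, even with real parameters. In particular, it is not projective. On the other hand, $\Logs(\mathcal S)$ is $\Sigma^2_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Hardness in (1) is the theorem with $a$ coding a number. The upper bounds in (1) and (3) follow from Lemma \ref{lemUpper}, as every member of $\mathcal S$ embeds in $\mathbb R^\omega$. For (2), the continuum hypothesis is equivalent to the $\Sigma^2_1$ sentence stating that $2^\omega$ has a linear order in which every point has countably many predecessors.

For the lower bound in (3), the theorem gives
\[
\sigma(a)\iff\exists L\,\big(L\in\Logs(\mathcal K)\wedge\Gamma_{\sigma,a}\subseteq L\wedge\delta\notin L\big).
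\]
By the axiom of choice, $\Pi^2_1$ is closed under quantification over reals. So if $\Logs(\mathcal K)$ were $\Pi^2_1$ in a real parameter, the same would be true of a universal $\Sigma^2_1$ set. This is impossible by diagonalization.
\end{proof}

\section{Beyond separable spaces}\label{secAll}

Lemmas \ref{lemStandard} and \ref{lemAx} apply also to standard spaces which are not separable. This allows us to show that the derivative has no downward L\"owenheim--Skolem theorem to separable spaces.

\begin{theorem}\label{thmLS}
There is a connected, locally connected, dense-in-itself metric space $X$ such that $\Log(X)$ is not the logic of any class of separable metrizable spaces.
\end{theorem}

\begin{proof}
Let $\mathcal B=\{(Q,\bar Q):Q\subseteq\omega\}$ and $\Gamma=\Gamma_0\cup\{\Ax(\mathcal B,\Diamond\neg(q_1\leftrightarrow q_2))\}$.

Let $E$ be a Hilbert space with an orthonormal basis $V_0=\{v_A\}_A$, indexed by the infinite sets $A\subseteq\omega$. Put $T_i=\{v_A:i\in A\}$, and let $Y$ be the resulting standard space. Then $\Lim Q$ is the union of the rays $\{\infty\}\times\{v_A\}\times[0,\infty)\times\{0\}$ for which $A\cap Q$ is infinite. Given $Q$, let $A$ be an infinite member of $\{Q,\bar Q\}$. Its ray accumulates at $z$, is contained in one of $\Lim Q$ and $\Lim\bar Q$, and misses the other. By Lemmas \ref{lemStandard} and \ref{lemAx}, $Y\models\Gamma$. Theorem \ref{thmName} gives a space $X$ of the required kind which validates $\Gamma^*$ but not $\delta$.

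Now consider a separable metrizable model of $\Gamma$, and fix a countable base. Choose $Q$ so that, for each basic set $B$, if $\{i:M_i\cap B\neq\varnothing\}$ is infinite, then it has infinite intersection with both $Q$ and $\bar Q$. Then $\Lim Q=\Lim\bar Q$, and Lemma \ref{lemAx} gives $R=\varnothing$. By Theorem \ref{thmName}, $\Gamma^*\models_{\mathcal S}\delta$. Thus every separable metrizable space validating $\Log(X)$ validates $\delta$, although $\delta\notin\Log(X)$.
\end{proof}

Finally, we give a lower bound which needs no assumption of separability. It combines Theorem \ref{thmName} with Esakia's observation that L\"ob's axiom expresses scatteredness \cite{Es}. The role of well-foundedness in global consequence over scattered spaces is known from Shamkanov's work \cite{Sham}.

\begin{theorem}\label{thmAnalytic}
If $\mathcal K$ is any class of topological spaces containing $\mathcal E$, then $\Logs(\mathcal K)$ is not analytic. In particular, the set of logics of dense-in-itself metric spaces is not analytic.
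\end{theorem}

\begin{proof}
Take a constant $A_s$ for each $s\in\omega^{<\omega}$. For a nonempty tree $T\subseteq\omega^{<\omega}$, let $\Gamma_T$ consist of L\"ob's axiom $\Diamond p\to\Diamond(p\wedge\neg\Diamond p)$ and the formulas $A_s\to\Diamond A_t$, where $t\in T$ is an immediate successor of $s$.

Suppose that $T$ is well-founded, with rank function $\operatorname{rk}$. Let $Y$ be the countable ordinal space $\omega^{\operatorname{rk}(\varnothing)}+1$, and let $A_s$ be its Cantor--Bendixson derivative of order $\operatorname{rk}(s)$ for $s\in T$, and empty otherwise. These sets are closed, $Y\models\Gamma_T$, and $A_\varnothing\neq\varnothing$.

Suppose instead that $T$ has an infinite branch. In any model of $\Gamma_T$, the union $Z$ of the sets $A_s$ along this branch satisfies $Z\subseteq\der Z$. L\"ob's axiom for $\val p=Z$ gives $\der Z=\varnothing$, so $A_\varnothing=\varnothing$.

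By Theorem \ref{thmName}, $T$ is well-founded iff some $L\in\Logs(\mathcal K)$ includes $\Gamma_T^*$ and omits $(\neg A_\varnothing)^*$. If $\Logs(\mathcal K)$ were analytic, then so would be the set of well-founded trees, which is false \cite{Ke}.
\end{proof}

\section{Concluding remarks}

We have determined the exact complexity of consequence from decidable sets of axioms over separable metric spaces. It is the same for the derivative alone as for the full topological language, and it is already attained on connected subspaces of $\mathbb R^3$. We have also shown that the description requested by Shehtman cannot be analytic, and that for separable spaces it cannot be given in second-order arithmetic.

Two questions are left open. First, our sets of axioms are infinite, since they mention every cell and wall separately. We have not determined the complexity of consequence between single formulas.

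Second, for the class of all metric spaces we have only the lower bound of Theorem \ref{thmAnalytic}. The proof of Lemma \ref{lemFin} uses a countable base, and Theorem \ref{thmLS} shows that the general case does not reduce to the separable one. It would be interesting to know whether every logic of a metric space is the logic of one of cardinality at most $2^{\aleph_0}$.

\begin{thebibliography}{99}

\bibitem{BL1} G.~Bezhanishvili and J.~Lucero-Bryan. More on d-logics of subspaces of the rational numbers. \emph{Notre Dame J. Formal Logic} 53(3), 2012.

\bibitem{BL2} G.~Bezhanishvili and J.~Lucero-Bryan. Subspaces of $\mathbb Q$ whose d-logics do not have the FMP. \emph{Arch. Math. Logic} 51:661--670, 2012.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{En} R.~Engelking. \emph{Dimension Theory}. North-Holland, 1978.

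\bibitem{Es} L.~Esakia. Diagonal constructions, L\"ob's formula and Cantor's scattered spaces (in Russian). In \emph{Studies in Logic and Semantics}, pages 128--143. Metsniereba, 1981.

\bibitem{FD} D.~Fern\'andez-Duque. Taming the `elsewhere': On expressivity of topological languages. arXiv:2109.06040, 2021.

\bibitem{GH0} R.~Goldblatt and I.~Hodkinson. The tangled derivative logic of the real line and zero-dimensional spaces. In \emph{Advances in Modal Logic} 11, 2016.

\bibitem{GH} R.~Goldblatt and I.~Hodkinson. Spatial logic of tangled closure operators and modal mu-calculus. \emph{Ann. Pure Appl. Logic} 168, 2017. See also arXiv:1603.01766.

\bibitem{Ke} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KS} A.~Kudinov and V.~Shehtman. Derivational modal logics with the difference modality. In \emph{Leo Esakia on Duality in Modal and Intuitionistic Logics}. Springer, 2014. arXiv:1405.6700.

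\bibitem{Ku} K.~Kuratowski. \emph{Topology}, volume I. Academic Press, 1966.

\bibitem{LB} J.~Lucero-Bryan. The d-logic of the real line. \emph{J. Logic Comput.} 23, 2013.

\bibitem{MT} J.~C.~C. McKinsey and A.~Tarski. The algebra of topology. \emph{Ann. of Math.} 45:141--191, 1944.

\bibitem{RS} H.~Rasiowa and R.~Sikorski. \emph{The Mathematics of Metamathematics}. PWN, 1963.

\bibitem{Sham} D.~Shamkanov. Global neighbourhood completeness of the G\"odel--L\"ob provability logic. In \emph{Proceedings of WoLLIC 2017}. Springer, 2017.

\bibitem{Sh} V.~Shehtman. Derived sets in Euclidean spaces and modal logic. Report X-1990-05, University of Amsterdam, 1990.

\bibitem{Shelah} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102:379--419, 1975.

\bibitem{Th} S.~K. Thomason. Reduction of second-order logic to modal logic. \emph{Z. Math. Logik Grundlagen Math.} 21:107--114, 1975.

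\end{thebibliography}

\end{document}
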